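\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{assumption}{\textbf{Assumption}}

\begin{document}
\title{Optimal Cost with an Order-Optimal Delay Distribution in Stochastic Network Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distribution of packet delay in stochastic network utility optimization. The known delay bounds for quadratic Lyapunov function based algorithms (QLA) grow with the control parameter $V$ and rely on structural assumptions about the dual problem. We show that with last-in-first-out (LIFO) service, neither is needed. In any network with i.i.d.\ states that has a Lagrange multiplier, the mean of $\min(\text{delay},L)$ is $O(\sqrt L)$, uniformly in $V$. Letting $V$ grow slowly therefore gives \emph{exactly} optimal cost while almost all packets keep a bounded delay.

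We then determine the best delay distribution that is compatible with optimal cost. Every such network is of one of three types: the least possible truncated mean is $\Theta(\sqrt L)$, or it is $\Theta(\log L)$, or optimal cost is attainable with finite mean delay. Without knowing the statistics or the type, LIFO-QLA attains the optimal order in the first two cases, that is, whenever there is a cost-delay tradeoff at all. For fixed $V$ and nondegenerate noise, it is within a factor $O(\log L)$ of every policy of comparable cost, for all $V$ and $L$ at once. The proofs rest on two properties of QLA that need no condition on the shape of the dual function: its dual gap has an exponential tail, and its backlog moves at most diffusively.
\end{abstract}

\section{Introduction}
This paper is about packet delay in stochastic network utility optimization. The setting is a slotted network of queues whose state, such as its channels and arrivals, changes at random. In each slot a controller sees the state and picks an action, which incurs a cost, serves some queues and feeds others. The controller wants the lowest time average cost that keeps the queues stable. It also wants packets to cross the network quickly.

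The standard tools are the quadratic Lyapunov function based algorithms (QLA), also called backpressure or drift-plus-penalty \cite{te92,gnt06}. They need no statistics, and come within $O(1/V)$ of the optimal cost with an $O(V)$ backlog. Huang and Neely \cite{hn} explained where this backlog comes from. If the dual problem has a unique solution and is locally polyhedral or locally smooth, the backlog is exponentially attracted to the Lagrange multiplier. Replacing that part of the backlog by place-holder bits reduces the delay to $O(\log^2V)$ or $O(\sqrt V\log^2V)$, at the price of rare packet drops. Later work used the same attraction to learn the multiplier \cite{hlh14,clg18} and to operate with finite buffers \cite{sn15}. Moeller et al.\ \cite{bcp} observed that LIFO service alone reduces delay dramatically. Huang, Moeller, Neely and Krishnamachari \cite{lifo} proved that, for locally polyhedral duals, it gives an $O(\log^2V)$ average delay to all but a vanishing fraction of the packets.

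However, each of these delay bounds diverges as the cost approaches the optimum, and each assumes a particular shape of the dual function. For the \emph{mean} delay, divergence is usually unavoidable \cite{bg02,neely07,vm13,qv26}. But the mean does not tell us whether all packets must wait or only a few. To our knowledge, the best delay \emph{distribution} compatible with optimal cost has not been determined for general networks.

We determine it here, and show that QLA with LIFO service attains it up to constant factors. We measure a delay distribution by its truncated means, that is, by the mean of $\min(D,L)$ for every $L$, where $D$ is the delay. These bound the tail of $D$, and every bounded increasing concave delay penalty is a mixture of them. Our results allow nonconvex action sets, multiple Lagrange multipliers and critical load.

The closest result is \cite{lifo}. We remove its assumptions on the dual, obtain a bound that does not depend on $V$, and prove converses. The exponent $1/2$ itself is classical in one dimension. It appears for a single LIFO queue in heavy traffic \cite{aw97} and for matchings on the line \cite{hpps09}. With known statistics, an open-loop randomized policy with LIFO service also attains it, but that policy misses the much better $\log L$ law.

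Our exponential bound extends those of \cite{hn,lwy}, which assume a growth condition at the optimum. Other fluctuation bounds for max-weight scheduling concern the distance to a fluid solution \cite{stg} and the peak backlog \cite{ltx26}. We borrow two devices. One is to compare a subgradient iterate with an earlier iterate, as in Shamir and Zhang \cite{sz13}. The other is a dyadic recursion in the style of Peligrad and Utev \cite{pu05}.

The main contributions are as follows:
\begin{itemize}
\item The dual gap of QLA has an exponential tail, and its backlog moves at most diffusively. The constants do not depend on $V$, the statistics or the dual function (Theorems \ref{thm:gap} and \ref{thm:move}).
\item Under LIFO-QLA, the fraction of packets delayed by $L$ slots or more is $O(1/\sqrt L)$, uniformly in $V$. This remains true at exactly optimal cost, and no packet is dropped (Theorem \ref{thm:lifo}).
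\item We find the optimal order of the truncated mean delay at optimal cost for every network. LIFO-QLA attains it whenever the mean delay must be infinite (Theorem \ref{thm:main}, our main result).
\item For fixed $V$ and nondegenerate noise, LIFO-QLA is within a logarithmic factor of every policy of comparable cost (Theorem \ref{thm:fixed}). A delay bound uniform in $V$ also holds for every stationary ergodic state process (Theorem \ref{thm:dep}).
\end{itemize}

Sections \ref{sec:not} and \ref{sec:model} give the notation and the model, and Section \ref{sec:qla} reviews QLA. Section \ref{sec:backlog} studies its backlog. Section \ref{sec:lifo} bounds the delay of LIFO-QLA, and Section \ref{sec:opt} proves its optimality. Section \ref{sec:dep} treats dependent states. Section \ref{sec:disc} discusses the role of the multiplier and the limits of our results.

\section{Notations}\label{sec:not}
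\begin{itemize}
\item $x\cdot y$, $\|x\|$, $\|x\|_1$: inner product, Euclidean norm, $\ell_1$ norm
\item $x\succeq y$: entrywise inequality; $x^+$: entrywise positive part
\item $\Av[X(t)]=\limsup_{T\to\infty}\frac1T\sum_{t<T}\E X(t)$
\item $\log$: the natural logarithm
\end{itemize}

\section{System Model}\label{sec:model}
We use the model of \cite{hn}, with $r$ queues and slots $t=0,1,\dots$

\subsection{Network State}
The state $S(t)$ takes values in a finite set and equals $s$ with probability $p_s>0$. It is i.i.d.\ except in Section \ref{sec:dep}. The controller sees $S(t)$ but need not know the $p_s$.

\subsection{The Cost, Traffic and Service}
An action $x$ in state $s$ has a cost $f(s,x)$, a traffic vector $g(s,x)\in[0,\delta]^r$ and a service vector $b(s,x)\in[0,\delta]^r$. For each $s$ the set of available triples $(f,g,b)$ is compact. We write $f(t),g(t),b(t)$ for the values chosen in slot $t$, and set
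\[d(t)=g(t)-b(t),\qquad B=\sqrt r\,\delta .\]
The vectors $g(t)$, $b(t)$ and $d(t)$ all have norm at most $B$.

\subsection{Queueing, Average Cost and Delay}
The backlog starts at $U(0)=0$ and evolves by
\begin{equation}\label{eq:dyn}
U(t+1)=[U(t)-b(t)]^++g(t).
\end{equation}
Thus $\|U(t+1)-U(t)\|\le B$. As in \cite{hn}, a queue that runs short sends null packets, and these count as backlog downstream.

A \emph{policy} chooses the actions and the order of service within each queue. It is \emph{causal} if its choices in slot $t$ depend only on $S(0),\dots,S(t)$ and on independent randomness. It is \emph{clairvoyant} if they may depend on the whole state sequence. We consider only \emph{rate stable} policies, for which $\E\|U(t)\|/t\to0$. For these, the time average of $\E[U(t+L)-U(t)]$ tends to zero for every $L$.

The average cost is $f_{av}=\Av[f(t)]$. Let $f^*$ be the least expected cost of a state-dependent randomized action with $\E(g-b)\preceq0$. We assume that such an action exists. Every rate stable policy has $f_{av}\ge f^*$, and we call it \emph{cost optimal} if $f_{av}=f^*$.

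The \emph{delay} $D$ of a packet at a queue is the number of times $t$ at which it is counted in that queue's backlog. A packet that is never served has $D=\infty$. Let $N(t,L)$ be the amount of data in the network at time $t$ that entered its present queue in the last $L$ slots, and define
\[\Nb(L)=\Av[N(t,L)].\]
Each visit to a queue is counted $\min(D,L)$ times. So $\Nb(L)$ is the traffic rate times the mean of $\min(D,L)$, and it is at most the average backlog.

This quantity also controls end-to-end delay. A packet that spends $L$ slots in the network is counted at least $L$ times, whatever its route. Hence, if packets enter the network at rate $\lambda$,
\begin{equation}\label{eq:tail}
\text{fraction with end-to-end delay}\ge L\ \ \le\ \frac{\Nb(L)}{\lambda L}.
\end{equation}

\subsection{An Example of the Model}\label{sec:ex}
Take the first queue of the example in \cite{hn}, with a variable load. In each slot two packets arrive with probability $a$, and otherwise none. Independently, the channel is good or bad with equal probability. One unit of power serves two packets on a good channel and one packet on a bad channel. We will see that $a=1/2$, $a=5/8$ and $a=1/4$ give the three possible behaviors.

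\section{QLA and the Deterministic Problem}\label{sec:qla}
\subsection{The QLA Algorithm}
We let the control parameter $V(t)>0$ be any nondecreasing sequence with $V(t+1)-V(t)=o(t^{-1/2})$. Examples are a constant $V$ and $V(t)=(t+1)^{1/3}$.

\underline{\emph{QLA:}} In slot $t$, choose an action $x$ that minimizes
\[V(t)f(S(t),x)+U(t)\cdot[g(S(t),x)-b(S(t),x)].\]
Ties are broken by a fixed measurable rule.

\subsection{The Deterministic Problem}
The program that defines $f^*$, with its cost scaled by $V$, has the dual function $q^V=\sum_sp_sq^V_s$, where
\[q_s^V(y)=\min_x\big\{Vf(s,x)+y\cdot[g(s,x)-b(s,x)]\big\}.\]
Each $q_s^V$ is concave and $B$-Lipschitz, and $q^V(y)\le Vf^*$ for $y\succeq0$.

\begin{assumption}
There is a Lagrange multiplier, that is, a vector $\gamma^*\succeq0$ with $q^1(\gamma^*)=f^*$.
\end{assumption}

This follows from the slackness condition of \cite{hn}. It also holds without slackness if the action sets are finite or if $f\equiv0$. We do not assume that $\gamma^*$ is unique.

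Let $F(w)=f^*-q^1(\gamma^*+w)$ if $\gamma^*+w\succeq0$, and $F(w)=\infty$ otherwise. Define
\begin{align*}
F_t(w)&=V(t)F(w/V(t)), & W(t)&=U(t)-V(t)\gamma^*,\\
G(t)&=F_t(W(t)), & \eta_t&=[V(t+1)-V(t)]\|\gamma^*\|.
\end{align*}
Then $G(t)=V(t)f^*-q^{V(t)}(U(t))$ is the \emph{dual gap} of the backlog. The function $F$ is closed, convex and nonnegative, with $F(0)=0$. Hence $F_{t+1}\le F_t$. When $V$ is constant, $\eta_t=0$.

Let $\xi(t)$ be $d(t)$ minus its conditional mean given $S(0),\dots,S(t-1)$. The next two lemmas are standard drift estimates, and (\ref{eq:one}) is from \cite{hn}.

\begin{lemma}\label{lem:step}
Under QLA, for every $y\succeq0$, with $V=V(t)$,
\begin{multline}\label{eq:one}
\|U(t+1)-y\|^2\le\|U(t)-y\|^2+2B^2\\+2\big[q^V_{S(t)}(U(t))-q^V_{S(t)}(y)\big].
\end{multline}
Also, for every $w$ with $F_t(w)<\infty$,
\begin{multline}\label{eq:step}
\|W(t+1)-w\|^2\le\|W(t)-w\|^2+2B^2-2[G(t)-F_t(w)]\\+2(W(t)-w)\cdot\xi(t)+2\eta_t\|W(t+1)-w\|.
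\end{multline}
\end{lemma}

\begin{lemma}\label{lem:cost}
Under QLA, $\E\|W(t)\|^2=O(t)$ and $\Av[G(t)]\le B^2$. QLA is rate stable. If $V$ is constant, then $f_{av}\le f^*+B^2/V$. If $V(t)\to\infty$, then QLA is cost optimal.
\end{lemma}
\begin{IEEEproof}
See Appendix A for both lemmas.
\end{IEEEproof}

\section{Backlog Vector Behavior under QLA}\label{sec:backlog}
This section shows where the backlog stays and how fast it moves. Neither result depends on the shape of the dual function.

\subsection{Exponential Attraction}
Put $\theta=3B^2/2$ and $h_L=\theta\,[1+\log(L+1)]$.

\begin{thm}\label{thm:gap}
Under QLA, for all $\ell\ge0$ and $L\ge1$,
\begin{align}
\Av\big[(G(t)-\ell)^+\big]&\le\theta e^{-\ell/\theta},\label{eq:gap1}\\
\Av\big[1\{G(t)>\ell\}\big]&\le e^{1-\ell/\theta},\label{eq:gap2}\\
\Av\Big[\max_{0\le k\le L}G(t+k)\Big]&\le h_L.\label{eq:gap3}
\end{align}
\end{thm}

For a locally polyhedral dual, $G(t)\ge c\|W(t)\|$ for some $c>0$, and (\ref{eq:gap2}) gives the exponential attraction of \cite{hn}. For a locally smooth dual, $G(t)\ge c\|W(t)\|^2/V$ near the optimum, and (\ref{eq:gap2}) improves the exponential tail of \cite{hn} to a Gaussian one. The idea is to measure the distance to a level set of the dual function rather than to its maximizer, and to do so for all levels at once.

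\begin{IEEEproof}
Fix $\ell\ge0$. The sets $K_t=\{w:F_t(w)\le\ell\}$ are closed and convex, contain $0$, and increase with $t$. Let $\phi(t)$ be the squared distance from $W(t)$ to $K_t$.

If $G(t)>\ell$, apply (\ref{eq:step}) with $w$ the projection of $W(t)$ onto $K_t$. The term with $\xi(t)$ has conditional mean zero. The last term is at most $2\eta_t(\|W(t)\|+B+\eta_t)$, whose mean tends to zero by Lemma \ref{lem:cost}. If $G(t)\le\ell$, then $\phi(t)=0$ and
\[\phi(t+1)\le(B+\eta_t)^2\,1\{G(t+1)>\ell\}.\]
Combining the two cases gives
\begin{multline*}
\E\phi(t+1)-\E\phi(t)\le2B^2\Pr\{G(t)>\ell\}-2\E(G(t)-\ell)^+\\+B^2\Pr\{G(t+1)>\ell\}+o(1),
\end{multline*}
where the $o(1)$ term does not depend on $\ell$.

Let $P_T(\ell)=\frac1T\sum_{t<T}\Pr\{G(t)>\ell\}$ and $J_T(\ell)=\int_\ell^\infty P_T$, so that $J_T(\ell)=\frac1T\sum_{t<T}\E(G(t)-\ell)^+$. Sum over $t<T$, using $\phi(T)\ge0$ and $\phi(0)\le\|W(0)\|^2$. We obtain
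\[J_T(\ell)\le\theta P_T(\ell)+\epsilon_T\quad\text{for all }\ell\ge0,\]
where $\epsilon_T\to0$ does not depend on $\ell$. Since $J_T'=-P_T$ almost everywhere, the function $e^{\ell/\theta}(J_T(\ell)-\epsilon_T)$ is nonincreasing. At $\ell=0$ it is at most $\theta$. This proves (\ref{eq:gap1}).

For $\ell\ge\theta$ we have $\theta P_T(\ell)\le J_T(\ell-\theta)$, which gives (\ref{eq:gap2}). For smaller $\ell$, (\ref{eq:gap2}) is trivial. Finally,
\[\max_{0\le k\le L}G(t+k)\le\ell+\sum_{k=0}^L(G(t+k)-\ell)^+,\]
and taking $\ell=\theta\log(L+1)$ gives (\ref{eq:gap3}).
\end{IEEEproof}

\subsection{Diffusive Motion}
When the dual function is flat, Theorem \ref{thm:gap} lets the backlog range over a region of size $\Theta(V)$ or more. The next theorem shows that it crosses this region no faster than a random walk.

\begin{thm}\label{thm:move}
Under QLA, for all $L\ge1$,
\[\Av\Big[\max_{0\le k\le L}\|U(t+k)-U(t)\|^2\Big]\le24B^2L.\]
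\end{thm}
\begin{IEEEproof}
Let $X_k=W(t+k)-W(t)$ and $x_t^2=\E\max_{k\le L}\|X_k\|^2$. Apply (\ref{eq:step}) in slots $t,\dots,t+k-1$, always with $w=W(t)$. We have $F_{t+i}(w)\le G(t)$ and $G(t+i)\ge0$. So for $k\le L$,
\[\|X_k\|^2\le2B^2L+2LG(t)+2M_k+o(1),\]
where $M_k=\sum_{i<k}X_i\cdot\xi(t+i)$, and the error is bounded by a deterministic $o(1)$ as $t\to\infty$.

The sequence $M_k$ is a martingale with $\E M_L^2\le B^2Lx_t^2$. By Doob's inequality, $\E\max_k|M_k|\le2B\sqrt L\,x_t$. Since $4B\sqrt L\,x_t\le x_t^2/2+8B^2L$, we get
\[x_t^2\le20B^2L+4L\,\E G(t)+o(1).\]
Now use $\Av[G(t)]\le B^2$. Replacing $W$ by $U$ changes each $X_k$ by $o(1)$.
\end{IEEEproof}

\section{The LIFO-QLA Algorithm}\label{sec:lifo}
\subsection{The Algorithm}
\underline{\emph{LI{}FO-QLA:}} Choose the actions by QLA. At each queue, serve the most recently arrived data first.

This is the algorithm of \cite{bcp,lifo}, with $V$ allowed to grow. The service order does not affect $U(t)$ or the cost. To link backlog and delay, define the \emph{rise} of queue $j$ by
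\[\rho_j(t,L)=\max_{0\le k\le L}[U_j(t)-U_j(t-k)],\]
with $U(t)=0$ for $t<0$.

\begin{lemma}\label{lem:rise}
Under any service order, $N(t,L)\ge\sum_j\rho_j(t,L)$. Under LIFO, $N(t,L)\le r\delta+\sum_j\rho_j(t,L)$.
\end{lemma}
\begin{IEEEproof}
Call data in queue $j$ at time $t$ \emph{old} if it arrived before slot $t-L$. Old data was present at each of the times $t-L,\dots,t$. So its amount is at most $\min_{k\le L}U_j(t-k)$, which gives the first claim. Under LIFO, old data is served only when nothing newer is present. Its amount therefore equals $\min_{t-L\le\tau<t}[U_j(\tau)-b_j(\tau)]^+$, which is at least $\min_{k\le L}U_j(t-k)-\delta$.
\end{IEEEproof}

\subsection{Performance of LIFO-QLA}
For constant $V$, define the near-optimal dual set and its total width by
\begin{align*}
K(h)&=\{y\succeq0:q^V(y)\ge Vf^*-h\},\\
\omega(h)&=\sum_j\Big[\sup_{y\in K(h)}y_j-\inf_{y\in K(h)}y_j\Big].
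\end{align*}
Since $q^V$ is concave, $\omega$ is nonnegative, nondecreasing and concave on $h\ge0$. It may be infinite.

\begin{thm}\label{thm:lifo}
Under LIFO-QLA, for all $L\ge1$:
\begin{enumerate}
\item[(a)] $\Nb(L)\le r\delta+5rB\sqrt L$.
\item[(b)] If $V$ is constant, then also $\Nb(L)\le r\delta+\omega(h_L)$.
\end{enumerate}
\end{thm}

By (\ref{eq:tail}), part (a) says that for any $\beta>0$, all but a fraction $\beta$ of the packets cross the network in $O(1/\beta^2)$ slots, \emph{however large $V$ is}. With $V(t)=(t+1)^{1/3}$ this holds at exactly optimal cost. With $f\equiv0$ it holds for backpressure at every load, including the boundary of the capacity region.

Part (b) contains the two cases of \cite{hn}. Take $L$ to be a large power of $V$. Then all but a polynomially small fraction of the packets have average delay $O(\log V)$ for a locally polyhedral dual, and $O(\sqrt{V\log V})$ for a locally smooth dual. No place-holder bits have to be computed.

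\begin{IEEEproof}
(a) Write
\[\rho_j(t+L,L)=[U_j(t+L)-U_j(t)]+\max_{k\le L}[U_j(t)-U_j(t+k)].\]
The first term has time average zero. The second has time average at most $\sqrt{24L}\,B$, by Theorem \ref{thm:move} and the Cauchy--Schwarz inequality. Now apply Lemma \ref{lem:rise}.

(b) The points $U(t-L),\dots,U(t)$ all lie in $K(h)$ for $h=\max_{k\le L}G(t-k)$. So $\sum_j\rho_j(t,L)\le\omega(h)$. Apply Jensen's inequality, (\ref{eq:gap3}) and Lemma \ref{lem:rise}.
\end{IEEEproof}

\section{Optimality of LIFO-QLA}\label{sec:opt}
We first compare LIFO-QLA with all cost optimal policies. We then consider a fixed $V$.

\subsection{When the Cost Is Exactly Optimal}
Let $\cR_s\subset\R^{1+r}$ be the convex hull of the points
\[\big(f(s,x),\ g(s,x)-b(s,x)+\iota\big),\qquad \iota\in[0,\delta]^r,\]
where $x$ ranges over the actions and $\iota$ stands for unused service. We call the last $r$ coordinates of a point its \emph{drift}. Under any policy,
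\[z(t)=\big(f(t),\,U(t+1)-U(t)\big)\in\cR_{S(t)}.\]
The set $\cR=\sum_sp_s\cR_s$ is compact and convex, and $f^*$ is the least $f$ with $(f,0)\in\cR$. Put $z^*=(f^*,0)$ and
\[\cL=\{v:z^*\pm\epsilon v\in\cR\text{ for some }\epsilon>0\}.\]
This is a linear subspace. Let $\cE\subset\R^r$ be the subspace of drifts of its elements. These are the directions in which the backlog can be steered back and forth at no net cost. Let $\Pi$ be the orthogonal projection onto $\cE^\perp$.

Fix a decomposition $z^*=\sum_sp_sz_s$ with $z_s\in\cR_s$, and define
\begin{align*}
\cF_s&=\cR_s\cap(z_s+\cL),\\
\zeta_s&=\Pi(\text{drift of }z_s),\qquad \sigma_j^2=\sum_sp_s\zeta_{s,j}^2 .
\end{align*}
Note that $\sum_sp_s\zeta_s=0$. By Lemma \ref{lem:face}(a) below, $\cF_s$ and $\zeta_s$ do not depend on the decomposition. The set $\cF_s$ contains the moves that a cost optimal policy can make in state $s$, and $\zeta_s$ is the noise that it cannot cancel. We say that the network is of
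\begin{itemize}
\item \emph{type I} if $\sigma\ne0$;
\item \emph{type II} if $\sigma=0$ and some $\cF_s$ has no point with drift $\succeq0$;
\item \emph{type III} if $\sigma=0$ and every $\cF_s$ has such a point.
\end{itemize}

\begin{thm}\label{thm:main}
The following hold for every network. Asymptotic statements refer to $L\to\infty$, with constants depending on the network.
\begin{enumerate}
\item[(a)] LIFO-QLA with $V(t)\to\infty$ is cost optimal and has
\[\Nb(L)=\sqrt{2L/\pi}\ \|\sigma\|_1+O(\log L).\]
\item[(b)] In type I, every cost optimal policy, even a clairvoyant one, has
\[\Nb(L)\ge(1-o(1))\sqrt{L/(2\pi)}\ \|\sigma\|.\]
\item[(c)] In type II, every causal cost optimal policy has $\Nb(L)=\Omega(\log L)$.
\item[(d)] In type III, some causal cost optimal policy has a finite average backlog.
\end{enumerate}
\end{thm}

So optimal cost forces an infinite mean delay exactly in types I and II, and in both types LIFO-QLA is order-optimal among causal policies. In type I its asymptotic ratio to the optimum is at most $2\sqrt r$, for every network. If $\cE=\{0\}$, the proof shows more: LIFO-QLA is within an additive $r\delta$ of every cost optimal policy, for every $L$.

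Consider the example of Section \ref{sec:ex}. At $a=1/2$ the optimal policy uses all the good slots and no others. Then $\cE=\{0\}$ and $\sigma^2=2$, so the type is I and the optimal $\Nb(L)$ is $2\sqrt{L/\pi}+O(\log L)$. At $a=5/8$ the use of bad slots can be adjusted, so $\cE=\R$. Good slots must still be used, so the type is II. At $a=1/4$ idling is optimal in every state, and the type is III.

To prove the theorem, we need the following lemma.

\begin{lemma}\label{lem:face}
\begin{enumerate}
\item[(a)] Let $S$ have law $p$, and let $Z\in\cR_S$ be a random point with $\E Z=z^*$. Then $Z\in\cF_S$ almost surely.
\item[(b)] Every cost optimal policy, even a clairvoyant one, has $\Av[\mathrm{dist}(z(t),\cF_{S(t)})]=0$.
\item[(c)] There are $\gamma_\cE\in\cE$ and $c_0>0$ such that $\cL=\{(-\gamma_\cE\cdot u,\,u):u\in\cE\}$ and, for all $V>0$ and $y\succeq0$,
\[Vf^*-q^V(y)\ge c_0\|y-\Pi y-V\gamma_\cE\|.\]
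\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{IEEEproof} (Theorem \ref{thm:main})
The drift of every point of $\cF_s$ is mapped by $\Pi$ to $\zeta_s$. So Lemma \ref{lem:face}(b) shows that every cost optimal policy satisfies
\begin{equation}\label{eq:forced}
\Av\big[\|\Pi(U(t+1)-U(t))-\zeta_{S(t)}\|\big]=0 .
\end{equation}

Part (a): LIFO-QLA is cost optimal by Lemma \ref{lem:cost}. By Lemma \ref{lem:face}(c),
\[U(t)=\Pi U(t)+V(t)\gamma_\cE+e(t),\qquad\|e(t)\|\le G(t)/c_0 .\]
For fixed $L$, the change in $V(t)$ over $L$ slots tends to zero. Together with (\ref{eq:forced}), this shows that $\rho_j(t,L)$ differs from
\[\max_{0\le k\le L}\sum_{i=1}^k\zeta_{S(t-i),j}\]
by at most $(2/c_0)\max_{k\le L}G(t-k)$ plus a term of time average zero. Let $\Sigma_{k,j}$ be a sum of $k$ i.i.d.\ copies of $\zeta_{S,j}$. By (\ref{eq:gap3}) and Lemma \ref{lem:rise},
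\[\Big|\Nb(L)-\sum_j\E\max_{0\le k\le L}\Sigma_{k,j}\Big|\le r\delta+\frac{2rh_L}{c_0}.\]
Kac's formula \cite{kac} states that $\E\max_{0\le k\le L}\Sigma_{k,j}=\sum_{k=1}^L\E\Sigma_{k,j}^+/k$. The $L^1$ Berry--Esseen theorem \cite{gold} gives $\E\Sigma_{k,j}^+=\sigma_j\sqrt{k/(2\pi)}+O(1)$, uniformly in $k$. Summing over $k$ proves (a).

Part (b): Let $\Delta(t)=U(t)-U(t-L)$. Its time average is zero, so Lemma \ref{lem:rise} gives
\begin{equation}\label{eq:disp}
\Nb(L)\ge\Av\big[\|\Delta(t)^+\|_1\big]=\tfrac12\Av\big[\|\Delta(t)\|_1\big].
\end{equation}
Since $\|\Delta\|_1\ge\|\Pi\Delta\|$, (\ref{eq:forced}) now yields
\begin{equation}\label{eq:lb}
\Nb(L)\ge\tfrac12\,\E\Big\|\sum_{i<L}\zeta_{S(i)}\Big\|.
\end{equation}
By the central limit theorem and the bounded second moments, the right side is $(\frac12+o(1))\sqrt L\,\E\|\Gamma\|$. Here $\Gamma$ is Gaussian with the covariance of $\zeta_S$. Write $\|\Gamma\|^2=\sum_i\lambda_i\Gamma_i^2$ with standard normal $\Gamma_i$ and $\sum_i\lambda_i=\|\sigma\|^2$. By Cauchy--Schwarz, $\|\Gamma\|\ge\sum_i\lambda_i|\Gamma_i|/\|\sigma\|$. Hence $\E\|\Gamma\|\ge\sqrt{2/\pi}\,\|\sigma\|$.

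Part (c): Take a state $s$ such that $\cF_s$ has no point with drift $\succeq0$. By separation, there are $w\in[0,1]^r$ and $\alpha>0$ with $w\cdot u\le-2\alpha$ for every drift $u$ in $\cF_s$. Let $X(t)=w\cdot U(t)$ and $n=\max(1,\Nb(L))$. The rise of $X$,
\[\rho(t)=X(t)-\min_{t-L\le\tau\le t}X(\tau),\]
is at most $N(t,L)$ by Lemma \ref{lem:rise}. So $\Av[\rho(t)]\le n$. Let $k=\lceil3n/\alpha\rceil$, and suppose that $k\le L$.

Call a time $\tau$ \emph{marked} if
\[X(\tau+k)\le\min_{\tau-L\le u\le\tau}X(u)-n .\]
This happens whenever $\rho(\tau)\le2n$ and each of the slots $\tau,\dots,\tau+k-1$ lowers $X$ by at least $\alpha$. By Markov's inequality, $\Pr\{\rho(\tau)\le2n\}$ has lower time average at least $1/2$. By causality, the next $k$ states all equal $s$ with probability $p_s^k$, independently of $\rho(\tau)$. By Lemma \ref{lem:face}(b), the slots in state $s$ that lower $X$ by less than $\alpha$ have density zero. So the probability of being marked has lower time average at least $p_s^k/2$.

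Suppose that $[t,t+L-k]$ contains $m$ marked times. We can select at least $m/k$ of them that are at least $k$ apart. Each selected time lowers the running minimum of $X$ from time $t$ by at least $n$. Therefore
\[\frac{nm}{k}\le X(t)-\min_{t\le u\le t+L}X(u)=X(t)-X(t+L)+\rho(t+L).\]
Taking time averages gives $(L-k+1)p_s^k\le2k$. Hence $L\le3(2/p_s)^k$, and this also holds if $k>L$. So $k=\Omega(\log L)$, and therefore $n=\Omega(\log L)$.

Part (d): See Appendix C.
\end{IEEEproof}

\subsection{When $V$ Is Fixed}
For a fixed $V$ the cost gap may be positive, and the best delay then depends on the whole shape of the dual function. We show that LIFO-QLA adapts to this shape. The only requirement is that the noise is nondegenerate: for some $\nu>0$ and all $y,y'\succeq0$,
\begin{equation}\label{eq:noise}
\mathrm{Var}\big[q_S^V(y)-q_S^V(y')\big]\ge\nu^2\|y-y'\|^2 .
\end{equation}
For instance, (\ref{eq:noise}) holds if the traffic includes an uncontrolled arrival vector that is independent of the rest of the state, and whose covariance matrix has least eigenvalue at least $\nu^2$.

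\begin{thm}\label{thm:fixed}
Assume (\ref{eq:noise}). There is a constant $C$, depending only on $r$, $\delta$ and $\nu$, with the following property. For every constant $V$, every $L\ge1$ and every clairvoyant policy $\pi$ with $f_{av}^\pi\le f^*+B^2/V$,
\[\Nb^{\,\text{LIFO-QLA}}(L)\le C\log(L+1)\,\big[1+\Nb^{\,\pi}(L)\big].\]
\end{thm}

By Lemma \ref{lem:cost}, these competitors include every policy whose cost is no larger than that of QLA.

\begin{IEEEproof}
By concavity, $\omega(h_L)\le(h_L/B^2)\,\omega(B^2)$. In view of Theorem \ref{thm:lifo}, it suffices to prove that
\begin{equation}\label{eq:goal}
1+\Nb^{\,\pi}(L)\ge c\min\{\sqrt L,\ \omega(B^2)\}
\end{equation}
for some $c=c(r,\delta,\nu)>0$. We may assume $\omega(B^2)>0$.

Take two distinct points $y\pm u$ of $K(B^2)$. Consider a window of $n\le L$ slots. Let $\Delta$ be the change in the backlog of $\pi$ over the window, and let $Q^\pm$ be the sum of $q^V_{S(\tau)}(y\pm u)$ over it. The sum of $d(\tau)$ over the window is $\preceq\Delta$, and $y\pm u\succeq0$. So the definition of $q_s^V$ gives, for both signs,
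\[V\sum_\tau f(\tau)+(y\pm u)\cdot\Delta\ge Q^\pm .\]
Using the better sign,
\[V\sum_\tau f(\tau)+y\cdot\Delta+\|u\|\|\Delta\|\ge\frac{Q^++Q^-}{2}+\frac{|Q^+-Q^-|}{2}.\]
Average over the position of the window. The cost term is at most $n(Vf^*+B^2)$, the term $y\cdot\Delta$ vanishes, and $\E Q^\pm\ge n(Vf^*-B^2)$. Hence
\begin{equation}\label{eq:two}
\|u\|\,\Av[\|\Delta\|]\ge\tfrac12\E|Q^+-Q^-|-2B^2n .
\end{equation}

Now $Q^+-Q^-$ is a sum of $n$ i.i.d.\ terms. Each is bounded by $2B\|u\|$ and has standard deviation $\varsigma\ge2\nu\|u\|$. In particular $\nu\le B$. The centered sum $Z$ has
\[\E Z^2=n\varsigma^2,\qquad \E Z^4\le7n^2\varsigma^4B^2/\nu^2 .\]
H\"older's inequality gives $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}$. Also $\E|Q^+-Q^-|\ge\frac12\E|Z|$. Therefore
\[\tfrac12\E|Q^+-Q^-|\ge\alpha\sqrt n\,\|u\|,\qquad\alpha=\nu^2/(6B).\]

Choose $n=\min\{L,\lfloor(\alpha\|u\|/4B^2)^2\rfloor\}$. Then (\ref{eq:two}), and (\ref{eq:disp}) for a window of length $n$, give $\Nb^{\,\pi}(L)\ge\alpha\sqrt n/4$. This is trivially true if $n=0$. Finally, $\|u\|$ can be taken larger than any number below $\omega(B^2)/(2r)$. This proves (\ref{eq:goal}).
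\end{IEEEproof}

\section{When the Network State Is Not i.i.d.}\label{sec:dep}
Now let $S(t)$, $t\in\mathbb Z$, be any stationary process with marginal law $p$, and let $V$ be constant. Let $n_s(\ell)$ count the visits to $s$ in slots $0,\dots,\ell-1$. Define
\[\kappa(\ell)^2=\E\Big(\sum_s\big|\E[n_s(\ell)\,|\,S(t),\,t<0]-p_s\ell\big|\Big)^2 .\]
This measures how much of the next $\ell$ slots can be predicted from the past. Put
\[A_n=\sqrt2+\tfrac12\sum_{i=0}^{n-1}2^{-i/2}\kappa(2^i).\]

\begin{thm}\label{thm:dep}
For every constant $V$ and every $L=2^n$, LIFO-QLA satisfies
\[\Nb(L)\le r\delta\Big(1+\sqrt L\sum_{i=0}^nA_i\Big).\]
\end{thm}

This bound does not involve $V$, and per queue it does not involve $r$. It has the following consequences.
\begin{itemize}
\item For i.i.d.\ states $\kappa=0$. So the average contribution of a queue to $\Nb(L)$ is $O(\delta\sqrt L\log L)$, in networks of any size.
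\item For an irreducible Markov chain $\kappa$ is bounded, and $\Nb(L)=O(\sqrt L\log L)$.
\item For long-range dependent states with $\kappa(\ell)=O(\ell^H)$ and $H>1/2$, we get $\Nb(L)=O(L^H)$. The proof of (\ref{eq:lb}) uses only stationarity. So no cost optimal policy does better when $\E\|\sum_{i<L}\zeta_{S(i)}\|$ has order $L^H$.
\item For every ergodic process $\kappa(\ell)=o(\ell)$, so $\Nb(L)=o(L)$. By (\ref{eq:tail}), the delay distributions are then tight, uniformly in $V$.
\end{itemize}
Cost guarantees for QLA under general state processes are given in \cite{univ}.

\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

\section{Lagrange Multiplier: Level and Motion}\label{sec:disc}
The multiplier $V\gamma^*$ fixes the \emph{level} of the backlog, and under first-in-first-out service every packet pays for this level. Under LIFO a packet pays only for the \emph{motion} of the backlog during its stay. The proof of Theorem \ref{thm:main} splits that motion into two parts. Along $\cE$, the ``network gravity'' of \cite{hn} holds the backlog within a logarithmic range. Across $\cE$ there is no restoring force, but there every cost optimal policy moves in the same way. This is why one simple rule is order-optimal without knowing the network's type.

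The results have limits. They concern truncated means, and the mean over all packets is necessarily infinite at optimal cost in types I and II. Under LIFO, a vanishing fraction of the packets may never leave. In type III we prove only $\Nb(L)=O(\log L)$ for LIFO-QLA, while $O(1)$ is possible. The lower bounds concern delays at individual queues. They carry over to end-to-end delay, up to a factor equal to the number of hops, when routes have bounded length and no null packets are sent. Finally, we have not determined the optimal constant in type I when $\cE\neq\{0\}$.

\section*{Appendix A -- Proof of Lemmas \ref{lem:step} and \ref{lem:cost}}
\begin{IEEEproof} (Lemma \ref{lem:step})
We omit the argument $t$. Projection onto the orthant is nonexpansive, $[U-b]^+\preceq U$ and $g\succeq0$. So for $y\succeq0$,
\begin{align}
&\|[U-b]^++g-y\|^2\nonumber\\
&\quad\le\|U-b-y\|^2+2(U-y)\cdot g+\|g\|^2\nonumber\\
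&\quad\le\|U-y\|^2+2B^2+2(U-y)\cdot d.\label{eq:basic}
\end{align}
Under QLA, $q_S^V(U)=Vf+U\cdot d$ and $q^V_S(y)\le Vf+y\cdot d$. Hence $(U-y)\cdot d\le q_S^V(U)-q_S^V(y)$, which gives (\ref{eq:one}).

Now put $y=V(t)\gamma^*+w$, and average the last inequality over the current state. This gives $(W-w)\cdot(d-\xi)\le F_t(w)-G(t)$. Substitute this into (\ref{eq:basic}). The vector $W(t+1)-w$ equals $U(t+1)-y$ minus a vector $v$ of norm $\eta_t$. Since $\|x-v\|^2\le\|x\|^2+2\|v\|\|x-v\|$, (\ref{eq:step}) follows.
\end{IEEEproof}

\begin{IEEEproof} (Lemma \ref{lem:cost})
Let $m_t^2=\E\|W(t)\|^2$. Taking $y=V(t)\gamma^*$ in (\ref{eq:one}) gives $m_{t+1}\le\sqrt{m_t^2+2B^2}+\eta_t$. By induction, $m_t\le B\sqrt{2t}+V(t)\|\gamma^*\|$. Since $V(t)=o(\sqrt t)$, we get $m_t^2=O(t)$ and rate stability. It also follows that $\eta_tm_{t+1}\to0$. Summing (\ref{eq:step}) with $w=0$ now gives $\Av[G(t)]\le B^2$.

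Next, use (\ref{eq:basic}) with $y=0$, together with $\E q_{S(t)}^{V(t)}(U(t))\le V(t)f^*$. This gives
\[\E f(t)-f^*\le\frac{B^2}{V(t)}-\frac{\E\|U(t+1)\|^2-\E\|U(t)\|^2}{2V(t)}.\]
The partial sums of the last fraction are nonnegative, by summation by parts, because $U(0)=0$ and $V(t)$ is nondecreasing. Both claims about the cost follow.
\end{IEEEproof}

\section*{Appendix B -- Proof of Lemma \ref{lem:face}}
\begin{IEEEproof}
(a) Let $\varphi$ be a function of $(S,Z)$ with $|\varphi|\le1$. The point $\frac{1\pm\varphi}{2}Z+\frac{1\mp\varphi}{2}z_S$ lies in $\cR_S$, so its mean lies in $\cR$. That mean is $z^*\pm\frac12\E[\varphi(Z-z_S)]$. Hence $\E[\varphi(Z-z_S)]\in\cL$. For $v\perp\cL$, take $\varphi$ to be the sign of $v\cdot(Z-z_S)$. Then $\E|v\cdot(Z-z_S)|=0$. So $Z-z_S\in\cL$ almost surely.

(b) Average the law of $(S(t),z(t))$ over $t<T$. These averages live on a compact set. Let $(S,Z)$ have any of their subsequential limits as its law. Then $S$ has law $p$ and $Z\in\cR_S$. By rate stability, $\E Z=(f,0)$ for some $f$, and $f\le f_{av}=f^*$. Since $\E Z\in\cR$, we have $f=f^*$. By (a), $\mathrm{dist}(Z,\cF_S)=0$ almost surely. This distance is a bounded continuous function, so (b) follows.

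(c) By the minimality of $f^*$, the point $(1,0)$ is not in $\cL$. So $\cL$ is the graph of a linear function on $\cE$, which we write as $u\mapsto-\gamma_\cE\cdot u$. By convexity there is $c_0>0$ such that $(f^*-\gamma_\cE\cdot u,\,u)\in\cR$ for all $u\in\cE$ with $\|u\|\le c_0$. For $y\succeq0$ we have $q^V(y)=\min_{(f,u)\in\cR}\{Vf+y\cdot u\}$, because unused service cannot decrease this expression. Hence
\[q^V(y)\le Vf^*+\min_{u\in\cE,\ \|u\|\le c_0}(y-V\gamma_\cE)\cdot u .\]
The minimum equals $-c_0\|y-\Pi y-V\gamma_\cE\|$.
\end{IEEEproof}

\section*{Appendix C -- Proof of Theorem \ref{thm:main}(d)}
\begin{IEEEproof}
Since $\sigma=0$, all drifts in all the sets $\cF_s$ lie in $\cE$. They have norm at most $2B$. Fix in each $\cF_s$ a \emph{safe} point, whose drift $\hat u_s$ is $\succeq0$.

Take a basis $\{v_i\}$ of $\cL$ so short that $z^*\pm v_i\in\cR$, and write $z^*\pm v_i=\sum_sp_sz_s^{\pm i}$ with $z_s^{\pm i}\in\cR_s$. Lemma \ref{lem:face}(a), applied with a fair random sign, shows that $z_s^{\pm i}\in\cF_s$. Let $\mathcal M_s$ be the finite set formed by these points and $z_s$. The drifts of the $v_i$ span $\cE$. So there is $c>0$ with
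\[\sum_sp_s\min_{(f,u)\in\mathcal M_s}x\cdot u\le-2c\|x\|\qquad\text{for all }x\in\cE .\]
Put $C=c+2B$ and $M=2C^3/c^2$.

We first describe a policy that selects points of the sets $\cF_s$. It keeps two accounts $X,Y\in\cE$, both initially zero. They satisfy $\|X\|\le M$ and $Y\succeq0$, and $X+Y$ is the total drift selected so far. In state $s$, let $u$ minimize $X\cdot u$ over the drifts in $\mathcal M_s$. Let $v=\min(c,\|Y\|)\,Y/\|Y\|$, with $v=0$ if $Y=0$.
\begin{itemize}
\item If $\|X+u+v\|\le M$, select the point with drift $u$. Add $u+v$ to $X$, and subtract $v$ from $Y$.
\item Otherwise select the safe point, and add $\hat u_s$ to $Y$.
\end{itemize}

In both cases the new $\|X\|$ is at most $\|X+u+v\|$. So the expected change in $\|X\|^2$ is at most $-2c\|X\|+C^2$. The second case occurs only if $\|X\|\ge M-C\ge M/2$. So when $\|Y\|\ge c$, the change in $\|Y\|$ is at most $-c+C\,1\{\|X\|\ge M/2\}$. It follows that
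\[\Phi=\|Y\|+\frac{C}{cM}\|X\|^2\]
has expected change at most $-c+C^3/(cM)=-c/2$ when $\|Y\|\ge c$. The increments of $\Phi$ are bounded, and $\Phi$ is bounded when $\|Y\|<c$. So the expected change in $\Phi^2$ is at most $-c\Phi+O(1)$. Therefore $\Av[\Phi]<\infty$ and $\E\Phi(t)^2=O(t)$.

Only finitely many points are ever selected. Each is a finite convex combination of points $(f,g-b+\iota)$. Whenever a point is selected, play the action in its combination that is furthest behind its share. Then the actual total cost is within a constant of the selected total cost. On any interval, the sum of $d$ is entrywise at most the selected drift plus a constant.

By (\ref{eq:dyn}), $U_j(t)\le\delta+\max_{\tau\le t}\sum_{\tau\le k<t}d_j(k)$. The total selected drift never has an entry below $-M$. Hence $U_j(t)\le Y_j(t)+O(1)$. So the average backlog is finite, and the policy is rate stable.

Finally, by Lemma \ref{lem:face}(c), a selected point $(f,u)\in\cF_s$ has the same value of $f+\gamma_\cE\cdot u$ as $z_s$. These values have mean $f^*$. Since $\E\|X(t)+Y(t)\|=o(t)$, the average cost is $f^*$.
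\end{IEEEproof}

\section*{Appendix D -- Proof of Theorem \ref{thm:dep}}
\begin{IEEEproof}
We omit the superscript $V$. Let $\Delta_i^2=\Av[\|U(t+2^i)-U(t)\|^2]$, and let $\tilde q_s=q_s-q$. Inequality (\ref{eq:one}) holds on every sample path. Summing it over $L=2^n$ slots with $y=U(t)$ gives
\begin{multline*}
\|U(t+L)-U(t)\|^2\le2B^2L+2\sum_{k<L}\big[q(U(t+k))-q(U(t))\big]\\+2\sum_{k<L}\big[\tilde q_{S(t+k)}(U(t+k))-\tilde q_{S(t+k)}(U(t))\big].
\end{multline*}
When averaged over $t$, the first sum telescopes. Since $q\le Vf^*$, its time average is at most zero.

For the second sum, pass from $0$ to $k$ by adding the binary digits of $k$, from the highest to the lowest. Each step goes from $m-2^i$ to $m$, where $m$ is an odd multiple of $2^i$. That step is used by exactly the $k$ in $[m,m+2^i)$. So the second sum is the total, over all such pairs $(i,m)$ with $m<L$, of
\[\sum_s(n_s-p_s2^i)\big[q_s(U(t+m))-q_s(U(t+m-2^i))\big].\]
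Here $n_s$ counts the visits to $s$ in the $2^i$ slots starting at $t+m$.

The bracket is determined by the states before slot $t+m$. Its absolute value is at most $B\|U(t+m)-U(t+m-2^i)\|$. Condition on those states, and use stationarity and Cauchy--Schwarz. The time average of the displayed term is then at most $B\kappa(2^i)\Delta_i$. There are $2^{n-i-1}$ values of $m$ for each $i<n$. Writing $y_i=\Delta_i/(B2^{i/2})$ and $k_i=2^{-i/2}\kappa(2^i)$, we obtain
\[y_n^2\le a_n^2,\qquad\text{where }a_n^2=2+\sum_{i<n}k_iy_i .\]
Then $a_{n+1}^2\le a_n^2+k_na_n\le(a_n+k_n/2)^2$. By induction, $y_n\le a_n\le A_n$.

Finally, for each $i\le n$, split $[t-L,t]$ into $2^{n-i}$ intervals of length $2^i$. Let $\Delta_IU$ denote the change in $U$ over an interval $I$. Every interval $[t-k,t]$ with $k\le L$ is a union of such intervals, with at most one of each length. Therefore
\begin{align*}
\sum_j\rho_j(t,L)&\le\sum_{i\le n}\sum_j\max_{|I|=2^i}|\Delta_IU_j|\\
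&\le\sqrt r\sum_{i\le n}\Big(\sum_{|I|=2^i}\|\Delta_IU\|^2\Big)^{1/2}.
\end{align*}
The time average of the right side is at most $\sqrt r\sum_i2^{(n-i)/2}\Delta_i=r\delta\sqrt L\sum_iy_i$. Lemma \ref{lem:rise} completes the proof.
\end{IEEEproof}

\end{document}
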